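\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}

\title{Multilateral Instability:\\ How Long It Lasts and Where It Settles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Any number of players pay to make a multidimensional status quo more volatile. They cannot steer it, make offers, or transfer utility. We prove that a Markov perfect equilibrium exists and that, with concave payoffs, all equilibria become efficient as the discount rate $r$ vanishes. When $N$ players divide a surplus, every equilibrium wastes an amount of exact order $r$ if $N=2$, $r\log(1/r)$ if $N=3$, and $r^{1/(N-2)}$ if $N\ge4$. Conflict among three or more patient players is therefore arbitrarily long. It still ends almost surely if an open dispute carries some volatility of its own. With three players, every limit outcome is the Nash bargaining solution whose threat point is perpetual conflict over that outcome. With equal costs, all equilibria converge to the equal split.
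\end{abstract}

Many conflicts have more than two sides, and civil wars last longer when more parties can block a settlement (Cunningham, 2006). Since fighting is costly, there are settlements that all sides prefer to it (Fearon, 1995). Parties who can only upset the status quo have no direct way of getting to one. Do they get there anyway? What does it cost them, and which settlement do they reach?

Barilla and Gonçalves (2023) introduced a model of such conflicts, in which two players pay to raise the volatility of their shares of a surplus. They find that the players are never active at the same state, that a stable state is eventually reached, and that patient players can sustain a continuum of stable states by deterrence. Their analysis splits an interval into two single-player problems. With three players this is no longer possible. Several can gain from instability at once, and the state moves in a space where it never hits a given point.

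This paper treats any number of players in any dimension. We allow an open dispute to carry a baseline volatility $\sigma\ge0$, where $\sigma=0$ is the original specification. We first prove that an equilibrium in continuous efforts always exists (Theorem \ref{exist}). The other results concern \emph{every} equilibrium.

With concave payoffs there is always a state at which nobody creates instability, and if $\sigma>0$ the conflict ends almost surely (Theorem \ref{end}). Patient players reach an approximately efficient outcome that does not depend on the initial state, and we find the exact order of the loss (Theorem \ref{cost}). When $N$ players divide a surplus, the orders of magnitude as $r\to0$ are:
\[
\begin{array}{l|ccc}
 & N=2 & N=3 & N\ge4\\ \hline
\text{surplus wasted} & r & r\log(1/r) & r^{1/(N-2)}\\
\text{expected duration (a lower bound if $\sigma=0$)} & 1 & \log(1/r) & r^{-(N-3)/(N-2)}
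\end{array}
\]
Finally, a third player disciplines the settlement. With three patient players, all gain the same amount relative to perpetual conflict, so the settlement is a Nash (1950) bargaining solution. In this case the conflict also ends almost surely when $\sigma=0$ (Theorem \ref{nash}).

Apart from Barilla and Gonçalves (2023), the closest work is on collective search. When proposals are drawn independently and must be accepted unanimously, patient players approach the Nash solution, and delay grows with their number (Wilson, 2001; Compte and Jehiel, 2010; Kamada and Muto, 2011). There, continuation values are constants and the volume of the acceptance set governs delay. Here the state is persistent and moves at an endogenous speed. Values solve a free boundary problem, capacity takes the place of volume, and the Nash solution is not selected with two players. Chan et al.\ (2018) and Zhou (2023) study collective stopping of a one-dimensional diffusion.

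Our existence result relates to work on continuous-time games. Classical theorems let players control the drift of a nondegenerate diffusion (Borkar and Ghosh, 1992), whereas our players control a volatility that may vanish. We borrow Markov randomization by additive functionals from stopping games (Décamps et al., 2024; Christensen and Schultz, 2024). That penalized equations have measures as limiting coefficients is familiar from Dal Maso and Mosco (1987).

Section 1 presents the model and Section 2 characterizes equilibria. Section 3 studies their dynamics, Section 4 considers patient players, and Section 5 discusses what remains open. Proofs are in the appendices.

\section{The Model}

There are $N\ge2$ players with a common discount rate $r>0$. The status quo lies in a compact convex set $D\subset\R^d$ with nonempty interior. At state $x$ and effort $\alpha_i\ge0$, player $i$ has flow payoff $f_i(x)-c_i\alpha_i^2/2$, where $f_i:D\to[0,1]$ is Lipschitz and $c_i>0$. The leading example is the \emph{division game}:
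\[
D=\Big\{x\in\R^N_+:\sum\nolimits_ix_i=1\Big\},\qquad f_i(x)=x_i,\qquad d=N-1 .
\]

At each moment a player either \emph{contests} the status quo, with any effort, or \emph{acquiesces}, with zero effort. Until all acquiesce at once, the state follows
\[
dX_t=\sqrt{2A_t}\,dB_t\ \text{ with normal reflection at }\partial D,\qquad A_t=\sigma+\sum\nolimits_i\alpha_{i,t}.
\]

This equation can have several solutions where $A$ vanishes, so we define play on the clock of accumulated volatility. Let $Y_s$ be reflecting Brownian motion in $D$ with generator $\Delta$. A strategy consists of a bounded effort process $\alpha_{i,s}\ge0$ and a set $J_i$ of times of acquiescence, on which $\alpha_{i,s}=0$. Both are progressively measurable with respect to $Y$ and a private randomization. Calendar time and the end of the conflict are
\[
T_s=\int_0^s\frac{ds'}{A_{s'}},\qquad \zeta=\inf\Big\{s>0:\ s\in\bigcap\nolimits_iJ_i\ \text{ or }\ T_s=\infty\Big\}.
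\]
For $s<\zeta$, the state at calendar time $T_s$ is $Y_s$. The \emph{duration} of the conflict is $\mathcal T=\sup_{s<\zeta}T_s$. Afterwards the state is $Y_\zeta$ and efforts are zero. We say that the conflict \emph{ends} if $\zeta<\infty$. The state then converges, and it does so in finite calendar time if $\sigma>0$. Payoffs are expected flow payoffs, weighted by $re^{-rt}$ in calendar time.

A strategy is \emph{Markov} if $\alpha_{i,s}=a_i(Y_s)$ with $a_i$ continuous, and $J_i=\{s:Y_s\in S_i\}\cup\Pi_i$. Here $S_i$ is a Borel set and, given $Y$, $\Pi_i$ is a Poisson process with intensity $\gamma_i(Y_s)\,dL_s$, for a Borel function $\gamma_i\ge0$ and a finite, increasing, continuous additive functional $L$ of $Y$. We require $a_i=0$ on $S_i\cup\{\gamma_i>0\}$. Thus a player may acquiesce for sure at some states and at a hazard rate at others.

\begin{dfn}
An \emph{equilibrium} is a profile of Markov strategies, with payoffs $v_i(x)$ from initial state $x$, such that (i) from no initial state does any player gain by switching to any other strategy, and (ii) $x\in S_i$ whenever $v_i(x)<f_i(x)$.
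\end{dfn}

Condition (ii) is the usual sincerity requirement in unanimity games. It rules out disputes that go on only because nobody is pivotal. The division game with $N=2$, $\sigma=0$ and $S_i=\{a_i=0\}$ is the game of Barilla and Gonçalves (2023) with a common discount rate.

\section{Characterizing Equilibria}

\subsection{Necessary Properties}

Let $w_i=v_i-f_i$ be player $i$'s gain from the conflict over keeping the status quo. Efforts at a state turn out to depend only on these gains, through the following static problem.

\begin{lemma}[Static Efforts]\label{static}
For each $w\in[-1,1]^N$ there is a unique $\hat a(w)\in\R_+^N$ such that
\begin{equation}\label{foc}
w_i^+=c_i\hat a_i\,(A-\hat a_i/2)\ \text{ for all }i,\qquad\text{where } A=A(w):=\sigma+\sum\nolimits_j\hat a_j .
\end{equation}
It is continuous in $w$. Put $k_i=c_i\hat a_i^2/2$ and $F_i=(w_i+k_i)/A$, with $0/0=0$. Then $k_i\le w_i^+\le c_iA^2/2$, $F_i=w_i/(A-\hat a_i/2)$, $F_i^+=c_i\hat a_i$, and
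\begin{equation}\label{min}
F_i(w)\le\frac{w_i+c_i\alpha^2/2}{A-\hat a_i+\alpha}\quad\text{for all $\alpha\ge0$ with positive denominator.}
\end{equation}
\end{lemma}

The ratio in (\ref{min}) is what the player loses, in delay and effort, per unit of accumulated volatility. Each player minimizes it. Write $\Omega=\{\max_iw_i>0\}$ and $Z=D\setminus\Omega$. Below, $\Delta$ is the Laplacian with reflecting boundary condition, in the weak sense of Appendix A.

\begin{prop}[Properties of Equilibria]\label{nec}
In any equilibrium:
\begin{enumerate}
\item[(i)] $0\le v_i\le1$, $v_i$ is lower semicontinuous, and $\Delta v_i\le(1+c_i/2)r$;
\item[(ii)] $a_i(x)=\hat a_i(w(x))$, so $Z$ is the set of states at which nobody exerts effort;
\item[(iii)] $\Delta v_i=rF_i(w)$ on $\Omega$;
\item[(iv)] $\max_iw_i\ge0$ on $D$.
\end{enumerate}
\end{prop}

The inequality in (i) holds because each player can keep the state moving on their own. Part (iv) says that there is no state at which all would strictly prefer to stop.

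\subsection{Existence}

\begin{thm}[Existence]\label{exist}
An equilibrium exists for all $N$, $D$, $(f_i,c_i)_i$, $r>0$ and $\sigma\ge0$.
\end{thm}

The difficulty is that the regions in which two players are active may just touch. Both are then indifferent about stopping on the common border, while a third player is not. In our construction one indifferent player acquiesces there at a suitable hazard rate.

\section{Equilibrium Dynamics}

\begin{thm}[The End of Instability]\label{end}
Suppose each $f_i$ is concave and nonconstant. In any equilibrium $Z\neq\emptyset$. If $\sigma>0$, the conflict ends almost surely from every initial state.
\end{thm}

The proof is a dynamic form of Fearon's argument. Suppose the conflict never ends. By Brouwer's theorem, some state equals the discounted average of its own future. At that state every player strictly prefers to stop, which Proposition \ref{nec} excludes.

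\section{Patient Players}

\subsection{The Cost of Conflict}

Let $\rho=r$ if $d=1$, $\rho=r\log(1/r)$ if $d=2$, and $\rho=r^{1/(d-1)}$ if $d\ge3$. A bar denotes the average over $D$. In the division game, the \emph{waste} is $u=1-\sum_iv_i$.

\begin{thm}[Efficiency, Waste and Duration]\label{cost}
There are $C,r_0>0$, depending only on $D$, $(f_i,c_i)_i$ and $\sigma$, such that for $r<r_0$ every equilibrium has the following properties.
\begin{enumerate}
\item[(i)] For all $x,y\in D$, $\ \min_i\,[f_i(y)-v_i(x)]\le C\rho$.
\item[(ii)] In the division game, there is $z\in D$ such that $|v(x)-z|\le C\rho$ for all $x\in D$ and $|x-z|\le C\rho$ for all $x\in Z$. Moreover,
\[
\rho/C\le\bar u\le\sup u\le C\rho .
\]
\item[(iii)] In the division game, the average of $\E_x\mathcal T$ over $x$ is at least $\rho/(Cr)$. If $\sigma>0$, then $\E_x\mathcal T\le C\rho/r$ for all $x$.
\end{enumerate}
\end{thm}

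With concave payoffs, any course of play is weakly dominated by resting at its discounted mean state. Part (i) then says that equilibria are weakly Pareto efficient up to $C\rho$.

The rates have a simple explanation. If the waste is $\bar u$, the settlements that all prefer to fighting form a simplex of size $\bar u$. For $d\ge3$, Brownian motion needs time of order $\bar u^{\,2-d}$ to find such a set, and each unit of time costs about $r$. Consistency requires $\bar u\asymp r\,\bar u^{\,2-d}$.

\subsection{The Settlement}

Consider the division game. By Theorem \ref{cost}, any sequence of equilibria with $r\to0$ has a subsequence whose payoffs converge uniformly to a constant $z\in D$. We call such a $z$ a \emph{limit settlement}.

Players who expect $z$ exert efforts $\hat a(z-x)$ at state $x$. If they did so forever, the state would have stationary density proportional to $1/A(z-x)$, which is integrable by Lemma \ref{static}. Player $i$'s long-run payoff from this \emph{perpetual conflict} would be
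\[
\ell_i(z)=\int_D\frac{x_i-k_i(z-x)}{A(z-x)}\,dx\bigg/\int_D\frac{dx}{A(z-x)} .
\]

\begin{thm}[Nash Bargaining without Bargaining]\label{nash}
Consider the division game with any $\sigma\ge0$, and let $z$ be a limit settlement.
\begin{enumerate}
\item[(i)] For all $i$, $z_i>0$ and $z_i\ge\ell_i(z)$.
\item[(ii)] If $N=3$, then
\[
z_1-\ell_1(z)=z_2-\ell_2(z)=z_3-\ell_3(z)>0 .
\]
That is, $z$ is the Nash solution for the threat point $\ell(z)$. If $c_i=c_j$, then $z_i=z_j$. With equal costs, the only limit settlement is $(1/3,1/3,1/3)$.
\item[(iii)] If $N=3$ and $r$ is small enough, then in every equilibrium the conflict ends almost surely from every initial state.
\end{enumerate}
\end{thm}

Part (ii) does not assume that equilibria are symmetric. It fails for two players, where deterrence supports a continuum of settlements even with equal costs.

To prove it we magnify $Z$ by the factor $1/r$. The limit is a connected set, and a conformal map turns its boundary into a circle. Each player is active along an arc of this circle, and the arc is shorter the more that player gains from settling. The three arcs are centered $120^\circ$ apart. They cover the circle, because somebody is active at every state outside $Z$. They cannot overlap, because the incentive to respect the settlement would then fail for some player. So the arcs have equal lengths and the gains are equal.

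\section{Discussion}

\noindent\textbf{No baseline volatility.} When $\sigma=0$ and $d\ge2$, we prove that the conflict ends only in the case of Theorem \ref{nash}(iii). In general we have not excluded that $Z$ is too small to be hit, and we have no upper bound on the duration. Existence, efficiency, the order of the waste and the Nash solution do not need $\sigma>0$.

\medskip\noindent\textbf{Selection.} The proof of Theorem \ref{nash}(ii) uses conformal maps, and we do not know whether the result holds for $N\ge4$. For $N=3$ and unequal costs, it gives two equations for the two free coordinates of $z$. We have not shown that their solution is unique.

\medskip\noindent\textbf{Randomization.} Efforts in Theorem \ref{exist} are pure, but acquiescence may be random. We do not know when this can be avoided. The other theorems cover pure and mixed equilibria alike.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

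Alessandrini, G., and V. Nesi (2001). Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.} 158.

Barilla, C., and D. Gonçalves (2023). The dynamics of instability. arXiv:2303.07285.

Bass, R., and P. Hsu (1991). Some potential theory for reflecting Brownian motion in Hölder and Lipschitz domains. \emph{Ann. Probab.} 19.

Bauman, P., A. Marini, and V. Nesi (2001). Univalent solutions of an elliptic system of partial differential equations arising in homogenization. \emph{Indiana Univ. Math. J.} 50.

Borkar, V., and M. Ghosh (1992). Stochastic differential games: occupation measure based approach. \emph{J. Optim. Theory Appl.} 73.

Chan, J., A. Lizzeri, W. Suen, and L. Yariv (2018). Deliberating collective decisions. \emph{Rev. Econ. Stud.} 85.

Christensen, S., and B. Schultz (2024). On the existence of Markovian randomized equilibria in Dynkin games of war-of-attrition-type. arXiv:2406.09820.

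Compte, O., and P. Jehiel (2010). Bargaining and majority rules: a collective search perspective. \emph{J. Polit. Econ.} 118.

Cunningham, D. (2006). Veto players and civil war duration. \emph{Amer. J. Polit. Sci.} 50.

Dal Maso, G., and U. Mosco (1987). Wiener's criterion and $\Gamma$-convergence. \emph{Appl. Math. Optim.} 15.

Décamps, J.-P., F. Gensbittel, and T. Mariotti (2024). Mixed Markov-perfect equilibria in the continuous-time war of attrition. arXiv:2407.04878.

Fearon, J. (1995). Rationalist explanations for war. \emph{Int. Organ.} 49.

Fukushima, M., Y. Oshima, and M. Takeda (2011). \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter.

Gutiérrez, C. (2001). \emph{The Monge--Ampère Equation}. Birkhäuser.

Kamada, Y., and N. Muto (2011). Multi-agent search with deadline. Working paper.

Nash, J. (1950). The bargaining problem. \emph{Econometrica} 18.

Pommerenke, C. (1992). \emph{Boundary Behaviour of Conformal Maps}. Springer.

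Tanaka, H. (1979). Stochastic differential equations with reflecting boundary condition in convex regions. \emph{Hiroshima Math. J.} 9.

Wang, F.-Y., and L. Yan (2013). Gradient estimate on convex domains and applications. \emph{Proc. Amer. Math. Soc.} 141.

Wilson, C. (2001). Mediation and the Nash bargaining solution. \emph{Rev. Econ. Design} 6.

Zhou, Y. (2023). Collective sampling: an ex ante perspective. arXiv:2311.05758.
\par}

\appendix
\section{Preliminaries}

Constants $c,C>0$ may change from line to line. They never depend on $r$ or on the equilibrium. We write $k=\sum_ik_i$ and often omit the argument $w(x)$ of $A$, $k_i$ and $F_i$.

\subsection{Reflecting Brownian Motion}

The semigroup $P_t$ of $Y$ has a symmetric, continuous, positive density $p_t$, and
\begin{equation}\label{heat}
\big|p_t-|D|^{-1}\big|\le Ct^{-d/2}e^{-ct},\qquad \|\nabla P_t\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty,\qquad \E_x|Y_t-x|^2\le2dt .
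\end{equation}
The probability of moving a fixed distance by time $t$ is $o(t)$, uniformly in the starting point. See Tanaka (1979), Bass and Hsu (1991), and Wang and Yan (2013).

For $b\ge0$, call a bounded Borel function $v$ \emph{$b$-superharmonic} if $P_tv\le v+bt$ for all $t$ and $P_tv\to v$ pointwise as $t\to0$. Adding a constant makes $v$ a bounded $1$-excessive function. The following facts are therefore standard (Fukushima et al., 2011, Chapters 2, 4 and 5).
\begin{itemize}
\item The function $v$ is lower semicontinuous and quasi-continuous, and $v\in H^1$.
\item There is a finite signed measure $\Delta v\le b\,dx$ on $D$ with $\int\phi\,d\Delta v=-\int\nabla\phi\cdot\nabla v$ for all bounded quasi-continuous $\phi\in H^1$. Its total mass is zero, so its total variation is at most $2b|D|$.
\item From every starting point, $v(Y_s)$ is continuous in $s$. It is a martingale plus the continuous additive functional associated with $\Delta v$.
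\item Conversely, a bounded $v\in H^1$ with $\Delta v\le b$ weakly has a $b$-superharmonic version.
\end{itemize}
If $v^n$ and $v$ are $b$-superharmonic and $v^n\to v$ in $L^1$, then $v^n\ge P_tv^n-bt$ gives
\begin{equation}\label{liminf}
\liminf v^n(x_n)\ge v(x)\quad\text{whenever }x_n\to x .
\end{equation}
The same facts hold locally for locally bounded superharmonic functions on $\R^2$.

\subsection{Discounting as Killing}

Mark times at Poisson rate $r/A_s$. Let $\kappa$ be the infimum of the times $s>0$ that are marked or at which all players acquiesce. Efforts are bounded, so $\E\kappa<\infty$. Since $Y_\kappa$ is the state at an independent exponential calendar time, player $i$'s payoff is
\begin{equation}\label{pay}
\E_x\Big[f_i(Y_\kappa)-\int_0^\kappa\frac{r\,c_i\alpha_{i,s}^2}{2A_s}\,ds\Big].
\end{equation}
For a Markov profile this is $v_i(x)=\E_x\tilde f_i(Y_\kappa)$, where $\tilde f_i=f_i-c_ia_i^2/2$. Let $\kappa_t$ be the same infimum over $s>t$. The Markov property gives $P_tv_i(x)=\E_x\tilde f_i(Y_{\kappa_t})$. As $\kappa_t\downarrow\kappa$ and $\tilde f_i$ is continuous, $P_tv_i\to v_i$ pointwise. Also
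\begin{equation}\label{dyn}
P_tv_i(x)-v_i(x)=\E_x\big[\one_{\{\kappa\le t\}}\big(v_i(Y_t)-\tilde f_i(Y_\kappa)\big)\big].
\end{equation}

\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{static} (Static Efforts)}

If $w^+=0$, then (\ref{foc}) forces $\hat a=0$. Otherwise, as $\hat a_i\le A$, it reads $\hat a_i/A=1-\sqrt{1-2w_i^+/(c_iA^2)}$. On the range $A^2\ge\max_i2w_i^+/c_i$, the sum of these shares and $\sigma/A$ decreases strictly from at least $1$ to $0$. It therefore equals $1$ exactly once. The stated bounds and identities follow from (\ref{foc}), and continuity follows from uniqueness and boundedness. The derivative in $\alpha$ of the ratio in (\ref{min}) has the sign of $c_i\alpha(A-\hat a_i+\alpha/2)-w_i$. This is negative for $0<\alpha<\hat a_i$ and positive for $\alpha>\hat a_i$. \qed

\subsection{Proof of Proposition \ref{nec} (Properties of Equilibria)}

Zero effort guarantees $v_i\ge0$. Let $A_{-i}=\sigma+\sum_{j\ne i}a_j$. Suppose $i$ contests with constant effort $\alpha>0$ until time $t$ and then conforms. Let $\kappa'$ be the first mark at rate $r/(\alpha+A_{-i}(Y_s))$. The deviation is unprofitable, so
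\[
P_tv_i(x)-v_i(x)\le\E_x\big[\one_{\{\kappa'\le t\}}\big(v_i(Y_t)-f_i(Y_{\kappa'})+c_i\alpha^2/2\big)\big].
\]
Taking $\alpha=1$ shows that $v_i$ is $(1+c_i/2)r$-superharmonic, which proves (i). In particular $v_i(Y_t)\to v_i(x)$, and so
\begin{equation}\label{dev}
\limsup_{t\to0}\frac{P_tv_i(x)-v_i(x)}t\le r\,\frac{w_i(x)+c_i\alpha^2/2}{\alpha+A_{-i}(x)}\qquad\text{for all }\alpha>0 .
\end{equation}

Suppose some effort is positive at $x$. The conflict cannot end near $x$. By (\ref{dyn}), the quotient in (\ref{dev}) converges, locally boundedly, to the right side evaluated at $\alpha=a_i(x)$. So $a_i(x)$ minimizes that side, and the first-order condition is (\ref{foc}). This gives (ii) at such states. By symmetry of $P_t$ it also gives $\Delta v_i=rF_i$ there.

Suppose instead that all efforts vanish at $x$ and $w_i(x)>0$. By (\ref{dyn}) and lower semicontinuity, the lower limit of the quotient is at least $rw_i(x)/\sigma\in(0,\infty]$. This contradicts (\ref{dev}) for small $\alpha$. Hence $w(x)\le0$, which completes (ii) and (iii).

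Finally, if $w_i(x)<0$ for all $i$, the same holds at $Y_s$ for small $s$. By sincerity $\zeta=0$, so $v(x)=f(x)$, a contradiction. \qed

\subsection{Proof of Theorem \ref{exist} (Existence)}

\step{Approximation.} For $\epsilon>0$ consider the system
\[
\Delta v_i=q_i(w)\,w_i,\qquad q_i(w)=\frac r{A(w)-\hat a_i(w)/2+\epsilon}+\frac1\epsilon\min_jw_j^-,\qquad w=v-f .
\]
Freeze $q_i$ at a continuous $v:D\to[0,1]^N$. The resulting linear equation has the solution $\E_xf_i(Y_\tau)\in[0,1]$, where $\tau$ has hazard rate $q_i$. This solution depends continuously on $v$. Its Laplacian is bounded uniformly in $v$, so by (\ref{heat}) its gradient is too. Schauder's theorem gives a solution $v^\epsilon$ of the system.

We have $(\Delta v_i^\epsilon)^+\le rc_i\hat a_i\le Cr$. So $\Delta v_i^\epsilon$ is bounded in $L^1$ and $v_i^\epsilon$ is bounded in $H^1$. Along a sequence $\epsilon\to0$, $v^\epsilon\to v$ weakly in $H^1$ and a.e. Take the $Cr$-superharmonic version of $v$ and define $w$, $\Omega$ and $Z$ from it.

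\step{The limit system.} The positive part of $\Delta v_i^\epsilon$ converges boundedly to $rF_i^+(w)$. Fatou's lemma for the negative part shows that $F_i(w)\in L^1$ and
\begin{equation}\label{sys}
\Delta v_i=rF_i(w)\,dx-\nu_i,\qquad\nu_i\ge0 .
\end{equation}
By (\ref{liminf}), near a point of $\Omega$ some $w_j^\epsilon$ is eventually bounded below by a positive constant. There the penalty vanishes and $q_i$ is bounded, so $\nu_i$ is carried by $Z$. The $L^1$ bound gives $\int(\min_j(w_j^\epsilon)^-)^2\le C\epsilon$. Hence $\max_jw_j\ge0$ a.e., and then everywhere by continuity along paths.

We claim that $w_j\nu_i=w_i\nu_j$. For smooth $\phi$,
\[
\int\phi\,(w_j\,d\Delta v_i-w_i\,d\Delta v_j)=-\int\nabla\phi\cdot(v_j\nabla v_i-v_i\nabla v_j)-\int\phi\,(f_j\,d\Delta v_i-f_i\,d\Delta v_j).
\]
The same identity holds for $v^\epsilon$, and its right side passes to the limit. For $v^\epsilon$, the measure on the left has density $(q_i-q_j)w_i^\epsilon w_j^\epsilon$. This is zero if $w_i^\epsilon,w_j^\epsilon\le0$. If $w_i^\epsilon>0$, its absolute value is at most $(2r/A)w_i^\epsilon\le2rc_i\hat a_i$, and likewise for $j$. So the limit measure has a density bounded by $Cr(\hat a_i+\hat a_j)(w)$, which vanishes on $Z$. Since $w_jF_i=w_iF_j$ a.e.\ on $Z$, the claim follows.

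\step{Continuity of efforts.} On the open set $\{w_i>0\}$, $\Delta v_i$ is bounded and nonnegative. There $v_i$ is a locally uniform limit of $P_tv_i$, hence continuous. Now let $w_i(x)\le0$ and $l>f_i(x)$. By Tanaka's formula, $(v_i(Y_s)-l)^+$ is a submartingale while $Y$ stays in a ball around $x$ on which $f_i<l$. So $(v_i-l)^+\le P_t(v_i-l)^++o(1)$ near $x$, as $t\to0$. Since $P_t(v_i-l)^+$ is continuous and tends to $0$ at $x$, we get $\limsup_{y\to x}v_i(y)\le l$. Thus $w_i^+$ is continuous, and so is $a_i:=\hat a_i(w)$.

\step{Acquiescence.} Let $S=\{w=0\}$. For $x\in Z\setminus S$, let $j(x)$ be the first index with $w_j(x)=0$, and let $\gamma(x)=1/\sum_jw_j^-(x)$. Put $\gamma=0$ elsewhere. Let $L^i$ be the additive functional of $\nu_i$, let $L=\sum_iL^i$, and let $dH=\gamma(Y)\,dL$. The claim gives
\begin{equation}\label{haz}
dL^i\ge w_i^-(Y)\,dH,\quad\text{with equality while }Y\notin S .
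\end{equation}
Define
\[
S_i=\{w_i\le0\}\setminus\{x\in Z\setminus S:j(x)=i\},\qquad\gamma_i=\gamma\,\one_{\{j(\cdot)=i\}} .
\]
Then $\{w_i<0\}\subset S_i$, $\ \bigcap_iS_i=S$, and $w_i\ge0$ on $\bigcap_{j\ne i}S_j$.

\step{Verification.} Let player $i$ use any strategy $(\alpha,J)$, and let $A_s$ be the resulting intensity. Define
\[
dG=\frac{r\,ds}{A_s}+\one_{\{s\in J,\ j(Y_s)\ne i\}}\,dH .
\]
Let $\tau$ be the infimum of the $s>0$ at which either $G_s=\infty$, or $s\in J$ and $Y_s\in\bigcap_{j\ne i}S_j$. Then $\kappa$ is the earlier of $\tau$ and a time with hazard $dG$.

On a bounded time interval where $w_i(Y)$ stays below a negative constant, $dG$ has finite mass. Indeed $A_s\ge A(w(Y_s))$ there, and by (\ref{sys}) and (\ref{haz}) the measure $w_i^-(Y)\,(r\,ds/A(w)+dH)$ is locally finite. By continuity along paths, $w_i(Y_\tau)\ge0$ when $\tau<\infty$. Hence $\E w_i(Y_\kappa)\ge\E\int_0^\kappa w_i\,dG$.

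Write $f_i=v_i-w_i$ in (\ref{pay}) and apply optional stopping to $v_i(Y)$. The payoff minus $v_i(x)$ is at most
\[
\E_x\int_0^\kappa r\Big[F_i-\frac{w_i+c_i\alpha_s^2/2}{A_s}\Big]ds+\E_x\int_0^\kappa\big(w_i^-\,dH-dL^i\big).
\]
This is nonpositive by (\ref{min}) and (\ref{haz}).

If $i$ conforms, repeat the computation with $dG=r\,ds/A+dH$ and with $\tau$ the first time that $Y$ hits $S$ or $G$ becomes infinite. The argument above now gives $w_j(Y_\tau)\ge0$ for every $j$. As $Y_\tau\notin\Omega$, we have $w(Y_\tau)=0$, and all the inequalities are equalities. So $v_i$ is the payoff of the profile, and the profile is an equilibrium. \qed

\subsection{Proof of Theorem \ref{end} (The End of Instability)}

We begin with a zero--one law, valid for all $\sigma\ge0$. Let $p(x)=\PP_x(\zeta=\infty)$. Then $p(x)=\E_x[\one_{\{\zeta>t\}}p(Y_t)]\le P_tp(x)\to\bar p$ as $t\to\infty$. So $p\le\bar p$, with equality a.e. Consequently $p(x)=\PP_x(\zeta>t)\,\bar p\to p(x)\,\bar p$. Thus either $p\equiv0$, or $p=1$ a.e.

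Suppose that $Z=\emptyset$, or that $\sigma>0$ and $p=1$ a.e. In both cases $A$ is bounded away from zero. Also $\zeta=\infty$ almost surely from every state; in the second case this is because $Y_t$ has a density for each $t>0$. So $Y_\kappa$ has full support, and $m(x)=\E_xY_\kappa$ satisfies $\|P_tm-m\|_\infty=O(t)$. Hence $m:D\to D$ is continuous and has a fixed point $x$. By Jensen's inequality, $w_i(x)\le-\E_x[c_ia_i(Y_\kappa)^2/2]$ for all $i$.

At a minimizer of the nonconstant function $f_i$, zero effort yields more than $\min f_i$ if $a_i\equiv0$. This would give $w_i>0$ there, contrary to Proposition \ref{nec}(ii). So no $a_i$ vanishes identically, and $w_i(x)<0$ for all $i$. This contradicts Proposition \ref{nec}(iv). \qed

\subsection{Proof of Theorem \ref{cost} (Efficiency, Waste and Duration)}

For $\delta\le1$ let $\Gamma(\delta)$ equal $1$, $\log(e/\delta)$ or $\delta^{2-d}$ according as $d=1$, $d=2$ or $d\ge3$. Then $r\,\Gamma(\rho)\asymp\rho$. The measure $\Delta v_i$ has zero mass and total variation at most $Cr$. By (\ref{heat}),
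\begin{equation}\label{smooth}
\|\partial_tP_tv_i\|_\infty\le Cr\,t^{-d/2}e^{-ct},\qquad\|P_{\delta^2}v_i-\bar v_i\|_\infty\le Cr\,\Gamma(\delta).
\end{equation}
In particular $v_i\ge P_1v_i-Cr\ge\bar v_i-Cr$ everywhere.

\step{Efficiency.} Fix $y$ and let $\eta=\min_i[f_i(y)-\bar v_i]$. At each $x$ some player has $v_i(x)\ge f_i(x)\ge\bar v_i+\eta-C|x-y|$. Hence
\[
\sum\nolimits_j\big(v_j(x)-\bar v_j\big)\ge\eta-C|x-y|-Cr .
\]
Apply $P_{\rho^2}$ and evaluate at $y$. This gives $Cr\,\Gamma(\rho)\ge\eta-C\rho$. So $\eta\le C\rho$, and (i) follows.

\step{Upper bound on the waste.} In the division game, take $y=z$ with $z_i=\bar v_i+\bar u/N$. Then $\bar u=N\eta\le C\rho$. So $v_i\ge z_i-C\rho$ for all $i$. Since $\sum_iv_i\le1$, we get $|v-z|\le C\rho$ and $u\le C\rho$. Note that $\max_i(z_i-x_i)\ge c|x-z|$ on $D$. Outside a ball $B$ of radius $C\rho$ around $z$, we therefore have
\begin{equation}\label{out}
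c|x-z|\le\max_iw_i\le|w|\le C|x-z|,\qquad A\ge c|x-z|^{1/2}.
\end{equation}
In particular $Z\subset B$.

\step{Lower bound on the waste.} Fix $\delta_0>0$ so small that $E=\{x\in D:|x-z|\ge\delta_0\}$ always has at least half the volume of $D$. For small $r$, (\ref{out}) gives $k/A\ge c$ on $E$. Take a Lipschitz $\phi:D\to[0,1]$ with $\phi=0$ on $B$, $\phi=1$ on $E$, and $\int|\nabla\phi|^2\le C/\Gamma(\rho)$; the radial harmonic interpolation will do. Off $B$ we have $-\Delta u=r(k-u)/A$. Testing with $\phi^2/(u+\epsilon)$, as in Picone's inequality,
\[
r\int\frac{\phi^2\,(k-u)}{A\,(u+\epsilon)}=\int\nabla u\cdot\nabla\frac{\phi^2}{u+\epsilon}\le\int|\nabla\phi|^2 .
\]
By (\ref{out}), $\int\phi^2/A\le C$. So $r\int_E(u+\epsilon)^{-1}\le Cr+C/\Gamma(\rho)\le C/\Gamma(\rho)$. Jensen's inequality yields $\bar u\ge cr\,\Gamma(\rho)\ge c\rho$.

\step{Duration.} Flow costs are bounded, so $u(x)\le Cr\,\E_x\mathcal T$. This gives the lower bound.

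For the upper bound, let $e=|E|/|D|$. The function $\psi=\int_0^\infty(P_t\one_E-e)\,dt$ is bounded by $C$, and $\psi(Y_s)+\int_0^s(\one_E(Y)-e)$ is a martingale. Hence
\[
C\rho\ge u(x)=\E_x\int_0^\kappa\frac{rk}A\,ds\ge cr\,(e\,\E_x\kappa-C),
\]
so $\E_x\kappa\le C_1\rho/r$ for some constant $C_1$. If $\sigma>0$, then $\PP_x(\kappa<\zeta)\le(r/\sigma)\E_x\kappa\le1/4$ for small $r$. Thus $\PP_x(\zeta>4C_1\rho/r)\le1/2$ for all $x$. The Markov property gives $\E_x\zeta\le8C_1\rho/r$, and $\mathcal T\le\zeta/\sigma$. \qed

\subsection{A Planar Rigidity Result}

Let $e_1,e_2,e_3\in\R^2$ be unit vectors at angles of $120^\circ$. Consider locally bounded functions
\[
W_i(y)=-e_i\cdot y+\text{const}_i-\frac1{2\pi}\int\log|y-y'|\,\mu_i(dy'),
\]
where the measures $\mu_i\ge0$ have compact supports and masses $M_i$, with $\sum_iM_i>0$. Assume:
\begin{enumerate}
\item[(W1)] $\max_iW_i\ge0$ and $g:=-\sum_iW_i\ge0$ on $\R^2$;
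\item[(W2)] each $\mu_i$ is carried by the compact set $K=\{\max_iW_i=0\}$;
\item[(W3)] $h^+$ is subharmonic for every linear combination $h$ of $W_1,W_2,W_3$.
\end{enumerate}
Write $O=\R^2\setminus K$, and let $\theta_i$ be the argument of $-e_i$.

\begin{prop}[Rigidity]\label{rigid}
Under these assumptions, $M_1=M_2=M_3$ and $W=0$ on $K$. Moreover $O$ is the conformal image of $\{e^{s+\mathrm i\theta}:s>0\}$, and in these coordinates, for some $R>0$,
\[
W_i=2R\,\big[\sinh s\,\cos(\theta-\theta_i)-s/2\big].
\]
\end{prop}

\noindent\emph{Proof.} We first show that $K$ is connected. Steps 2--4 show that $W$ vanishes on $K$, and Step 5 identifies the masses. For the classical facts on boundary values, see Pommerenke (1992).

\step{Step 1: $O\cup\{\infty\}$ is simply connected.} For a probability vector $\eta$, let $h_\eta=\sum\eta_iW_i$, $e_\eta=\sum\eta_ie_i$ and $U_\eta=\{h_\eta>0\}$. These open sets have union $O$. If $e_\eta=0$, then $h_\eta=-g/3$ and $U_\eta$ is empty.

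Let $e_\eta\ne0$. The function $h_\eta^+$ is lower semicontinuous and subharmonic, hence continuous. By the maximum principle, $U_\eta$ has no bounded component. Since $\nabla h_\eta\to-e_\eta$ at infinity, it has exactly one unbounded component. By the minimum principle, $h_\eta>0$ inside any Jordan curve in $U_\eta$. So $U_\eta$ is connected and simply connected.

Given $y\in O$, choose $\eta$ with $y\in U_\eta$. Join $y$ to $\infty$ by a path in $U_\eta$ that ends along the ray of direction $-e_\eta$. The homotopy class of this path in $O\cup\{\infty\}$ does not depend on the path, and it is locally constant in $\eta$. The set $\{\eta:h_\eta(y)>0\}$ is convex, so the class depends only on $y$. It varies continuously with $y$, and for large $|y|$ it is the class of the radial path. Thus the universal cover of $O\cup\{\infty\}$ has a section, which proves the claim.

The set $K$ is not a point, because it carries a nonzero measure with locally bounded potential. Let $\varphi$ be the Riemann map from $\{|\omega|>1\}$ onto $O$, with $\varphi(\omega)=R\omega+O(1)$. We regard functions on $O$ as functions of $(s,\theta)$, where $\omega=e^{s+\mathrm i\theta}$. We write $\varphi(\theta)$ for the radial limit, which exists a.e. Subtracting the growth of $W_i$ at infinity leaves a bounded harmonic function, so
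\begin{equation}\label{poisson}
W_i=2R\,\big[\sinh s\,\cos(\theta-\theta_i)-\lambda_is\big]+\mathcal P[b_i],\qquad\lambda_i=\frac{M_i}{4\pi R}.
\end{equation}
Here $\mathcal P$ is the Poisson integral. By conformal invariance of Brownian motion and continuity of $W_i$ along its paths, $b_i(\theta)=W_i(\varphi(\theta))\le0$ a.e.

\step{Step 2: at each $y\in\partial O$, at least two of the $W_i$ vanish.} Suppose only $W_j$ does. Along Brownian motion from $y$, the other two stay negative for a while. During that time $W_j$ is a nonnegative supermartingale started at $0$. It therefore stays at $0$, and the path stays in $K$. But planar Brownian motion immediately makes loops around $y$, and small loops around $y$ meet the connected set $O$.

So if $b\ne0$, we may relabel so that $E=\{\theta:b_1<0=b_2=b_3\}$ has positive measure. Discarding a null set, $W\to b$ nontangentially on $E$. Steps 3 and 4 show that this is impossible.

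\step{Step 3: a stream function is constant on $E$.} We show that there are a nonzero linear combination $h$ of $W_2,W_3$ and a function $\psi$ on $O$ near $K$, with
\begin{equation}\label{stream}
\nabla\psi=(g\nabla h-h\nabla g)^\perp,
\end{equation}
such that $\psi$ has the same nontangential limit at all points of $E$.

For any combination $h$ of the $W_i$, we have $h^+\Delta h=\frac12\Delta(h^+)^2-|\nabla h^+|^2=h^+\Delta h^+\ge0$. The same holds for $-h$, so $h\,\Delta h\ge0$. As this is true of all combinations, the vectors $W$ and $(d\mu_i/d\mu)_i$ are linearly dependent a.e.\ for $\mu=\sum\mu_i$. Hence $W_j\mu_i=W_i\mu_j$, and
\begin{equation}\label{wr}
\dv(g\nabla W_i-W_i\nabla g)=0\quad\text{on }\R^2 .
\end{equation}

On $O$, $g$ is harmonic and positive. Put $\xi=(W_2,W_3)/g$ there. Rescaled, the images under $\xi$ of large circles converge in $C^2$ to an ellipse around $0$. Fix a disc $B\supset K$ so large that $\xi$ maps $\partial B$ diffeomorphically onto the boundary of a convex domain $Q\ni0$. Orient the plane so that this map preserves orientation. The maximum principle on $\{W_i>0\}\cap B$ gives $W_i^+\le Cg$ in $B$, and hence $|W_i|\le Cg$ in $B$.

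Let $g_\epsilon$ be $\epsilon$ plus a radial mollification of $g$. Solve $\dv(g_\epsilon^2\nabla\xi^\epsilon)=0$ in $B$, componentwise, with $\xi^\epsilon=\xi$ on $\partial B$. We use the following theorem of Bauman et al.\ (2001) and Alessandrini and Nesi (2001). For a smooth positive coefficient, a solution whose boundary values map $\partial B$ diffeomorphically onto a convex curve is a diffeomorphism onto the enclosed domain. So $\xi^\epsilon:B\to Q$ is a diffeomorphism with $\det D\xi^\epsilon>0$.

We check that $\xi^\epsilon\to\xi$ on $O\cap\bar B$. The functions $g_\epsilon\xi^\epsilon$ are bounded and uniformly smooth near $\partial B$. Their Laplacians $\xi^\epsilon\Delta g_\epsilon$ are bounded in $L^1$. So they are bounded in $H^1(B)$. Let $\chi$ be a component of a weak limit minus the corresponding $W_i$. Then $\chi\in H_0^1(B)$ and $|\chi|\le Cg$. By (\ref{wr}), $X=g\nabla\chi-\chi\nabla g$ is divergence free. Testing with $\chi/(g+\delta)$ gives
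\[
\int\frac{|X|^2}{(g+\delta)^2}=-\int\frac{\delta\,X\cdot\nabla\chi}{(g+\delta)^2}\le C\int\frac{\delta g}{(g+\delta)^2}\big(|\nabla\chi|^2+|\nabla g|^2\big)\longrightarrow0\quad(\delta\to0).
\]
So $X=0$. Then $\chi/g$ is constant on the connected set $O\cap B$, and the constant is zero. By elliptic regularity, $\xi^\epsilon\to\xi$ smoothly on compact subsets of $O\cap\bar B$.

The equation for $\xi^\epsilon$ says that $g_\epsilon^2\operatorname{cof}D\xi^\epsilon=D\Psi^\epsilon$ for some $\Psi^\epsilon:B\to\R^2$. Normalize $\Psi^\epsilon$ at a point of $O\cap B$. Then $\Psi^\epsilon\to\Psi$ on $O\cap\bar B$, where $D\Psi=g^2\operatorname{cof}D\xi$. The derivative of $\Psi^\epsilon\circ(\xi^\epsilon)^{-1}$ is
\[
g_\epsilon^2\,\det(D\xi^\epsilon)\,(D\xi^\epsilon)^{-\top}(D\xi^\epsilon)^{-1}.
\]
It is symmetric and positive definite, with determinant $g_\epsilon^4$. So $\Psi^\epsilon=\nabla V_\epsilon\circ\xi^\epsilon$ for a convex function $V_\epsilon$ on $Q$ with $\det D^2V_\epsilon\le C$. (This is a form of Lelieuvre's construction in affine geometry.)

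The gradients $\nabla V_\epsilon$ are bounded near $\partial Q$, hence on $Q$. Up to constants, a subsequence converges to a convex $V$, and $\Psi(y)\in\partial V(\xi(y))$ for $y\in O\cap B$. Monge--Ampère measures are weakly continuous under uniform convergence (Gutiérrez, 2001, Chapter 1), so that of $V$ is at most $C\,dx$. The convex set $\partial V(0)$ therefore has zero area and lies in a line.

At points of $E$, $\xi\to0$ nontangentially, so all nontangential limit values of $\Psi$ lie in that line. Let $\psi$ be the component of $\Psi$ normal to the line. It has the required properties.

\step{Step 4: $W=0$ on $K$.} Let $i\in\{2,3\}$. Testing $\mu_i$ against a cutoff times the truncation of $W_i$ at $\pm\epsilon$ gives
\[
\int_{\{s<1,\ |W_i|<\epsilon\}}|\nabla W_i|^2\,ds\,d\theta\le C\epsilon .
\]
Suppose $\theta\in E$ and $|W_i(s,\theta)|/s\to\infty$ as $s\to0$. Then $|W_i|$ rises from $0$ to $\epsilon$ over a length $o(\epsilon)$ of the ray. The contribution of this ray, divided by $\epsilon$, tends to infinity. By Fatou's lemma such $\theta$ form a null set.

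So at a.e.\ $\theta\in E$ the nonnegative harmonic function $-\mathcal P[b_i]$, divided by $s$, has a finite lower limit. By the Julia--Carathéodory theorem, $\nabla W_i$ then has a finite nontangential limit, normal to the circle. Hence $\nabla h\to(n_h(\theta),0)$ in the coordinates $(s,\theta)$, and $h=O(s)$. Also $g\to|b_1|$ nontangentially, which implies $s|\nabla g|\to0$. By (\ref{stream}), $\nabla\psi\to(0,\pm|b_1|n_h)$ nontangentially, with a fixed sign.

By the theorems of Egorov and Lusin, this convergence is uniform and its limit is continuous on a compact set $E'\subset E$ of positive measure. Join nearby points $\theta,\theta'\in E'$ through their cones and integrate $\nabla\psi$. By Step 3,
\[
0=\big(\pm|b_1(\theta)|\,n_h(\theta)+o(1)\big)(\theta'-\theta).
\]
So $n_h=0$ a.e.\ on $E'$. The holomorphic function $\partial_sh-\mathrm i\,\partial_\theta h$ thus has nontangential limit zero on a set of positive measure. By Privalov's theorem $h$ is constant on $O$. This is absurd, since $h$ grows linearly.

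Hence $b=0$. By (\ref{poisson}), $W\to0$ at $\partial O$ from within $O$. Brownian motion from a point of $\partial O$ enters $O$ at once, so $W=0$ on $\partial O$. The nonnegative subharmonic function $g$ then vanishes on $K$. Since $W\le0$ on $K$, so does $W$.

\step{Step 5: $\lambda_i=1/2$.} Put $n_i(\theta)=\cos(\theta-\theta_i)-\lambda_i$. We have $\nabla W_i=0$ a.e.\ on $K$. For a test function $\phi$, Green's formula in the coordinates $(s,\theta)$ gives
\begin{equation}\label{push}
\int\phi\,d\mu_i=\int_O\nabla\phi\cdot\nabla W_i=-2R\int_0^{2\pi}\phi(\varphi(\theta))\,n_i(\theta)\,d\theta .
\end{equation}
Call distinct angles $\alpha,\beta$ \emph{partners} if $\varphi(\alpha)=\varphi(\beta)$. Since $\mu_i\ge0$, (\ref{push}) has two consequences.
\begin{enumerate}
\item[(a)] Almost every $\beta$ with $n_i(\beta)>0$ has a partner. Otherwise the image of the unpartnered ones would have negative $\mu_i$-measure.
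\item[(b)] On each of the two arcs between partners, $\int n_i\le0$ for all $i$. Indeed, the images of the two rays form a Jordan curve through $\infty$ that meets $K$ in one point. By the F.\ and M.\ Riesz theorem, only a null set of angles is mapped to that point. So $-2R\int n_i$ is the $\mu_i$-measure of one side of the curve.
\end{enumerate}

Relabel the players and change the angle by an isometry so that $\lambda_1\ge\lambda_2\ge\lambda_3$ and $(\theta_1,\theta_2,\theta_3)=(0,2\pi/3,4\pi/3)$. By (W1), $\max_in_i\ge0$ everywhere. At $\theta=\pi/3$ this gives $\lambda_2\le1/2$.

Suppose $\lambda_3<1/2$. The arc $\{n_2>0\}$ contains $(\pi/3,\pi)$, and the open arc $\{n_3>0\}$ contains $[\pi,5\pi/3]$. By (a), there are angles $\beta<\pi$, arbitrarily close to $\pi$, that lie in both arcs and have a partner $\alpha$. By (b), $\alpha$ lies in neither arc, so we may take $\alpha\in[-\pi/3,\pi/3]$. If $\alpha\ge0$, then
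\[
\int_\alpha^\beta n_2=\sin\Big(\beta-\frac{2\pi}3\Big)+\sin\Big(\frac{2\pi}3-\alpha\Big)-\lambda_2(\beta-\alpha)\ge\sqrt3-\frac\pi2-o(1).
\]
If $\alpha\le0$, then
\[
\int_\beta^{2\pi+\alpha}n_3=\sin\Big(\frac{2\pi}3+\alpha\Big)+\sin\Big(\frac{4\pi}3-\beta\Big)-\lambda_3(2\pi+\alpha-\beta)\ge\sqrt3-\frac\pi2-o(1).
\]
Since $\sqrt3>\pi/2$, both cases contradict (b) as $\beta\to\pi$.

So $\lambda_2=\lambda_3=1/2$. Just below $\theta=\pi/3$, both $n_2$ and $n_3$ are negative. Hence $n_1\ge0$ there, which gives $\lambda_1\le1/2$. \qed

\subsection{Proof of Theorem \ref{nash} (Nash Bargaining without Bargaining)}

Let $\Phi_i(z)=\int_DF_i(z-x)\,dx$. Then $z_i-\ell_i(z)=\Phi_i(z)\big/\int_DA(z-x)^{-1}dx$, and $\sum_i\Phi_i=\int k/A>0$. Limits below are taken along the given sequence of equilibria, or a subsequence.

\step{Part (i).} Let $B$ be the ball in (\ref{out}). Since $\Delta v_i$ has zero mass,
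\begin{equation}\label{mass}
-\frac1r\,\Delta v_i(B)=\int_{D\setminus B}F_i(w)\,dx\longrightarrow\Phi_i(z).
\end{equation}
The convergence is dominated, by (\ref{out}). The left side is at least $-C|B|$, so $\Phi_i(z)\ge0$. If $z_i=0$, then $F_i(z-x)<0$ a.e. Hence $z_i>0$.

\step{Localization at scale $r$.} Let $N=3$. The map $x\mapsto P_{r^2}v(x)+\frac13P_{r^2}u(x)\,(1,1,1)$ sends $D$ continuously into itself. Let $z^r$ be a fixed point. Then $z^r\to z$, and $P_{r^2}v_i(z^r)=z_i^r-\eta$ for some $\eta\ge0$ common to all $i$.

By (\ref{heat}) and (\ref{smooth}), $\|\nabla P_tv_i\|_\infty\le Crt^{-1/2}$. Put $\Lambda(x)=1+\log^+(|x-z^r|/r)$ and $t=\max\{r,|x-z^r|\}^2$. Using (\ref{smooth}) again,
\[
v_i(x)\ge P_tv_i(x)-Cr\ge P_tv_i(z^r)-Cr\ge z_i^r-\eta-C_2r\Lambda(x)
\]
for some constant $C_2$. Let $G_i=v_i-z_i^r+\eta+C_2r\Lambda\ge0$. Then $P_{r^2}G_i(z^r)\le Cr$. By Proposition \ref{nec}(iv), $\sum_iG_i\ge\eta-|x-z^r|$. Applying $P_{r^2}$ at $z^r$ gives $\eta\le Cr$. With $\sum_iv_i\le1$, we obtain
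\begin{equation}\label{loc}
|v(x)-z^r|\le Cr\Lambda(x)\qquad\text{on }D .
\end{equation}
Therefore (\ref{out}) and (\ref{mass}) hold for a ball $B$ with center $z^r$ and radius $Cr$.

\step{The blow-up.} Identify the plane of $D$ with $\R^2$, so that $\nabla f_i=\sqrt{2/3}\,e_i$. Set $W^r(y)=\sqrt{3/2}\,w(z^r+ry)/r$. As $z$ is interior, the domains of these functions exhaust $\R^2$. By (\ref{loc}), $|W_i^r+e_i\cdot y|\le C(1+\log^+|y|)$. Also $\Delta W_i^r\le Cr^2$. So $W_i^r$ converges in $L^1_{\rm loc}$ to a locally bounded superharmonic function $W_i$, and (W1) holds in the limit.

By (\ref{liminf}), near a point where $\max_jW_j>0$ we eventually have $\max_jw_j\ge cr$ and $|w|\le Cr$, with constants depending on the point. There $|F_i|\le C\sqrt r$, so $W_i$ is harmonic. This gives (W2) for $\mu_i=-\Delta W_i$. By the growth bound and Liouville's theorem, $W_i$ has the form required in Proposition \ref{rigid}. By (\ref{mass}), $M_i=\sqrt{3/2}\,\Phi_i(z)$.

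To check (W3), rewrite (\ref{dyn}) as
\[
w_i(x)=\E_x\big[\one_{\{\kappa>t\}}w_i(Y_t)\big]+\big[\E_xf_i(Y_{\kappa\wedge t})-f_i(x)\big]-\E_x\int_0^{\kappa\wedge t}\frac{rk_i}A\,ds .
\]
As $f_i$ is linear, the middle term is $o(t)$, locally uniformly in the interior of $D$. The last term is at most $Crt$ in size. For a fixed linear combination $h$ of the $w_i$, it follows that $h^+\le P_th^++Crt+o(t)$. So $\Delta h^+\ge-Cr$ in the interior, and (W3) holds in the limit.

\step{Part (ii).} Proposition \ref{rigid} gives $\Phi_1(z)=\Phi_2(z)=\Phi_3(z)$, and their sum is positive. This is the displayed statement.

Now let $c_1=c_2$ and suppose $z_1>z_2$. The function $F_1-F_2$ changes sign when $w_1$ and $w_2$ are exchanged, and by Lemma \ref{static} it has the sign of $w_1-w_2$. The difference $\Phi_1-\Phi_2$ is its integral over $\{w:\sum_iw_i=0,\ w\le z\}$. The part of this set where $w_1\le z_2$ is symmetric and contributes zero. The rest has positive area, and $w_1>w_2$ on it. So $\Phi_1>\Phi_2$, a contradiction.

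\step{Part (iii).} Suppose the claim fails. By the zero--one law in the proof of Theorem \ref{end}, there are equilibria with $r\to0$ in which $\zeta=\infty$ almost surely from a.e.\ state. Along a subsequence, the blow-up above applies to them.

In such an equilibrium $T$ is finite, and $e^{-rT_s}v_i(Y_s)+\int_0^s(r/A)e^{-rT}\tilde f_i(Y)\,ds'$ is a martingale. So, in the interior of $D$, $w_i(Y)$ has drift $r(w_i+k_i)/A$. Define
\[
\Theta(w)=\max\big\{w_1+w_2,\ w_1+w_3,\ w_2+w_3,\ -\max\nolimits_jw_j\big\}.
\]
Suppose $\max_jw_j\ge0$ and $\Theta(w)$ exceeds all three sums. Then the largest coordinate $w_j$ is unique, and $\Theta=-w_j$ near $w$. In the other case, $\Theta$ touches one of the sums from above at $w$. By Tanaka's formula, the drift of $\Theta(w(Y))$ is in each case at least the drift of the linear function concerned. It is therefore at least
\[
\frac{r\,(\Theta-k)}A\ge-\frac{r\,(\max_jw_j+k)}A\ge-Cr,
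\]
where we used Lemma \ref{static}. Hence $\Delta\Theta(w)\ge-Cr$ in the interior. Since $\Theta$ is Lipschitz and positively homogeneous, $\Theta(W)$ is subharmonic on $\R^2$.

Test this with the function $\phi$ equal to $1$ on $K$ and to $(1-s/\epsilon)^+$ on $O$. By Proposition \ref{rigid},
\[
0\le-\int\nabla\phi\cdot\nabla\Theta(W)=\frac1\epsilon\int_0^{2\pi}\Theta\big(W(\epsilon,\theta)\big)\,d\theta\longrightarrow2R\int_0^{2\pi}\Theta\big(n(\theta)\big)\,d\theta,
\]
where $n_i=\cos(\theta-\theta_i)-1/2$. Except at three angles, $\max_in_i>0$ and $\sum_{j\ne i}n_j=-1-\cos(\theta-\theta_i)<0$ for every $i$. So $\Theta(n)<0$ a.e., a contradiction. \qed

\end{document}
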